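\documentclass[11pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}

\title{Exact thresholds for the quotient set of the distance set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be an odd prime power and let $\Delta(E)$ be the distance set of $E\subset\F_q^d$. For every odd prime $q$ and every even $d$ we determine the largest size of a set with
$$\frac{\Delta(E)}{\Delta(E)}\ne\F_q.$$
It is exactly $q^{d/2}$, unless $q=3$ and $d=6,10,14,\dots$, when it is $11\cdot3^{d/2-2}$. For general $q$ we obtain the exact value $q^{d/2}$ in the plane and for all hyperbolic forms, and we determine the value within a factor $q/(q-1)$ in the remaining even dimensional case. If $d$ is odd, the quotient set contains all squares once $|E|>q^{d/2}$, and it equals $\F_q$ once $|E|>q^{(d+1)/2}$. The constant $1$ is optimal in both statements.
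\end{abstract}
\maketitle

\section{Introduction}

Let $\F_q$ be a finite field of odd order and let $Q$ be a non-degenerate quadratic form on $\F_q^d$, $d\ge2$. The basic example is $\|x\|=x_1^2+\dots+x_d^2$. The Erd\H os--Falconer distance problem, which goes back to Bourgain, Katz and Tao \cite{BKT} and to Iosevich and Rudnev \cite{IR}, is to relate the size of $E\subset\F_q^d$ to that of
$$\Delta(E)=\{Q(x-y):x,y\in E\}.$$
For $Q=\|\cdot\|$, every distance occurs when $|E|>2q^{(d+1)/2}$ \cite{IR}, and this exponent is optimal in odd dimensions \cite{HIKR}. See \cite{PSX,Zh} for recent work in even dimensions.

Iosevich, Koh and Parshall \cite{IKP} found that the exponent $d/2$ suffices for the quotient set
$$\frac{\Delta(E)}{\Delta(E)}=\left\{\frac ab:a,b\in\Delta(E),\ b\ne0\right\}.$$
They showed, for $Q=\|\cdot\|$, that this set is $\F_q$ if $d$ is even and $|E|\ge9q^{d/2}$, and that it contains the set $\F_q^+$ of nonzero squares if $d$ is odd and $|E|\ge6q^{d/2}$. Iosevich, Koh and Rakhmonov \cite{IKR} treated all $Q$, lowered these constants to $4$ and $3$, and obtained all ratios in odd dimensions when $|E|\ge\frac{11}6q^{(d+1)/2}$. They also gave lower bounds for
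$$W(r)=\#\{(x,y,x',y')\in E^4:Q(x-y)=rQ(x'-y')\ne0\},\qquad r\in\F_q^*.$$
For $\|\cdot\|$ in the plane with $q\equiv3\pmod4$, Burstein \cite{Bu}, following Pham \cite{Ph}, reached the constant $\sqrt2$.

Our aim is to find the exact thresholds. Let $\eta$ be the quadratic character, with $\eta(0)=0$. For $d=2n$ put $\varepsilon=\eta((-1)^n\det Q)$. The form is \emph{hyperbolic} if $\varepsilon=1$ and \emph{elliptic} if $\varepsilon=-1$. Thus $\|\cdot\|$ is elliptic precisely when $d\equiv2$ and $q\equiv3\pmod4$. We prove three theorems.

\begin{theorem}\label{even}
Let $d=2n$ and $E\subset\F_q^d$.
\begin{enumerate}
\item[(i)] If $Q$ is hyperbolic and $|E|>q^n$, then $\Delta(E)/\Delta(E)=\F_q$. Moreover, for all $r\in\F_q^*$,
\begin{equation}\label{count}
W(r)\ge\frac{q-1}{q^2}|E|^2\left(|E|-q^n\right)^2.
\end{equation}
\item[(ii)] If $Q$ is elliptic and $|E|>\sum_{j=1}^nq^j$, then $\Delta(E)/\Delta(E)=\F_q$.
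\end{enumerate}
\end{theorem}

\begin{theorem}\label{odd}
Let $d\ge3$ be odd and $E\subset\F_q^d$.
\begin{enumerate}
\item[(i)] If $|E|>q^{d/2}$, then $\{0\}\cup\F_q^+\subset\Delta(E)/\Delta(E)$. Moreover, for all $r\in\F_q^+$,
$$W(r)\ge\frac{1-q^{-1/2}}q|E|^2\left(|E|-q^{d/2}\right)^2.$$
\item[(ii)] If $|E|>q^{(d+1)/2}$, then $\Delta(E)/\Delta(E)=\F_q$. Moreover, for all nonsquares $r$,
$$W(r)\ge\frac{q-1}{q^2}|E|^2\left(|E|-q^{(d+1)/2}\right)^2.$$
\end{enumerate}
\end{theorem}

The elliptic case is the hardest. Over prime fields we settle it completely.

\begin{theorem}\label{prime}
Let $p$ be an odd prime, let $Q$ be an elliptic form on $\F_p^{2n}$, and let $E\subset\F_p^{2n}$ satisfy $\Delta(E)/\Delta(E)\ne\F_p$.
\begin{enumerate}
\item[(i)] If $p\ge5$ or $n=1$, then $|E|\le p^n$. Equality holds exactly for the translates of the $n$-dimensional subspaces on which $Q$ has rank one.
\item[(ii)] If $p=3$ and $n\ge2$, then $|E|\le11\cdot3^{n-2}$, and this bound is attained.
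\end{enumerate}
\end{theorem}

Together with the examples below, Theorems \ref{even} and \ref{prime} give the following.

\begin{corollary}
Let $p$ be an odd prime, $d$ even and $Q=\|\cdot\|$. The largest set $E\subset\F_p^d$ with $\Delta(E)/\Delta(E)\ne\F_p$ has $11\cdot3^{d/2-2}$ points if $p=3$ and $d\in\{6,10,14,\dots\}$, and $p^{d/2}$ points in every other case.
\end{corollary}

Sets whose distances are all squares, and which therefore omit every nonsquare ratio, were bounded by Iosevich, Shparlinski and Xiong \cite{ISX}; see also Koh, Pham and Pham \cite{KPP}. For $Q=\|\cdot\|$ their bounds include $q^{d/2}$ in the hyperbolic case, $q^{(d+1)/2}$ in odd dimensions, and roughly $\frac{q+1}{q-1}q^{d/2}$ in the elliptic case. That the largest such set in $\F_3^6$ has $33$ points is recorded in the tables of Kohnert and Kurz \cite{KK}. In our theorems only one ratio is assumed to be missing.

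\subsection{Sharpness of results}
Let $R$ be a totally isotropic subspace of dimension $\lfloor(d-1)/2\rfloor$, and let $e\perp R$ with $Q(e)\ne0$. As observed in \cite{IKR}, the set $R+\F_qe$ has $q^{\lceil d/2\rceil}$ points and only square ratios. So the size conditions in Theorem \ref{even}(i), in Theorem \ref{even}(ii) for $d=2$, and in Theorem \ref{odd}(ii) are exact for every $q$.

The count \eqref{count} is also exact. A union of $k$ cosets of a totally isotropic $n$-dimensional subspace determines each nonzero distance $k(k-1)q^{2n-1}$ times, and this gives equality.

For Theorem \ref{odd}(i), consider $R+Ae$ with $A\subset\F_q$. If $q$ is a square, the choice $A=\F_{\sqrt q}$ shows that the size condition is exact. If $q$ is prime, let $a=\lfloor\sqrt q\rfloor$ and $A=\{0,\dots,a-1\}$. The congruence $x\equiv\pm ay$ has no nonzero solution with $|x|,|y|<a$, so this set of $(1-O(q^{-1/2}))q^{d/2}$ points omits the ratio $a^2$.

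We do not determine the exact threshold for elliptic forms when $d\ge4$ and $q$ is not prime. It lies between $q^{d/2}$ and $\frac q{q-1}q^{d/2}$. The description of the extremal sets in Theorem \ref{prime} does fail for such fields. If $q=p^k\equiv3\pmod4$ and $k>1$, the set $\{(x,x^p):x\in\F_q\}$ is not a line. Its distances for $\|\cdot\|$ are the images of the squares under the additive bijection $t\mapsto t+t^p$, so it omits the ratio $-1$.

\section{Proof of Theorem \ref{even}}

Call $E$ \emph{deficient} if $\Delta(E)/\Delta(E)\ne\F_q$. A nonempty quotient set contains $0$, so $E$ is deficient if and only if $W(r)=0$ for some $r\in\F_q^*$.

Let $B$ be the symmetric bilinear form with $B(x,x)=Q(x)$, and let $\chi$ be a nontrivial additive character of $\F_q$. For nonempty $E$ put $N=|E|$, $K=Nq^{-d/2}$, and
$$\nu(t)=\#\{(x,y)\in E^2:Q(x-y)=t\},\qquad\widehat E(m)=\sum_{x\in E}\chi(2B(m,x)),$$
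$$\rho(t)=\frac{\nu(t)}{N^2},\qquad\mu(t)=\frac1{q^dN}\sum_{Q(m)=t}|\widehat E(m)|^2.$$
Both $\rho$ and $\mu$ are probability distributions on $\F_q$, the latter by the Plancherel theorem. The term $m=0$ gives $\mu(0)\ge Nq^{-d}$. Given $r\in\F_q^*$, write
$$X=\sum_{t\ne0}\rho(t)\rho(rt),\qquad Y=\sum_{t\ne0}\mu(t)\mu(rt),$$
so that
\begin{equation}\label{WX}
W(r)=N^4X=N^2q^d\cdot K^2X.
\end{equation}

The next lemma is proved in Section \ref{lemmas}. Its first identity is an exact form of the computation in \cite{IKP,IKR}, and its second appears in \cite{IKP,KPP}.

\begin{lemma}\label{duality}
For every $d$ and every $r\in\F_q^*$,
\begin{equation}\label{dual1}
Y+\mu(0)^2-\frac1q=\eta(r)^dK^2\left(X+\rho(0)^2-\frac1q\right).
\end{equation}
If $d$ is even, then
\begin{equation}\label{dual2}
\mu(0)-\frac1q=\varepsilon K\left(\rho(0)-\frac1q\right).
\end{equation}
\end{lemma}

\subsection{A lower bound of $W(r)$ for hyperbolic forms}
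Let $\varepsilon=1$, $K>1$ and $\theta=\mu(0)-1/q$. By \eqref{dual2}, $K\rho(0)=K/q+\theta$. Substituting this in \eqref{dual1}, we find that the terms $\theta^2$ cancel and
$$K^2X=Y+\frac{K-1}q\left[\left(1-\frac1q\right)(K+1)-2\theta\right].$$
Since $Y\ge0$ and $\theta\le1-1/q$, it follows that
\begin{equation}\label{hyp}
K^2X\ge\frac{q-1}{q^2}(K-1)^2.
\end{equation}

\subsection{Layers in elliptic spaces}
Let $V_n$ denote the elliptic space of dimension $2n$, which is unique up to isometry. Suppose $n\ge2$. By \cite[Theorem 6.26]{LN}, the number of isotropic directions in $V_n$ is
$$D_n=\frac{(q^n+1)(q^{n-1}-1)}{q-1}.$$
We use the standard reduction along an isotropic vector $w\ne0$. There are coordinates $(u,v,x)\in\F_q\times\F_q\times V_{n-1}$ in which
$$w=(1,0,0),\qquad Q(u,v,x)=uv+Q(x).$$
We call $v$ the \emph{level} of the point. The \emph{layers} of $E$ are the sets
$$E_v=\{x\in V_{n-1}:(u,v,x)\in E\text{ for some }u\},\qquad v\in\F_q.$$
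Since $\Delta(E_v)\subset\Delta(E)$, the layers of a deficient set are deficient. Write $m_L=|E\cap L|$ for a line $L$, and define the \emph{loss} in the direction $w$ by
\begin{equation}\label{loss}
\lambda(w)=|E|-\sum_v|E_v|=\sum_{L\parallel w,\ m_L\ge2}(m_L-1).
\end{equation}

\begin{lemma}\label{average}
Let $E\subset V_n$ be nonempty, $n\ge2$. The average of $\sum_{L\parallel w}m_L(m_L-1)$ over the isotropic directions is less than $(q-1)K(K+1)$. In particular, $\lambda(w)<\frac12(q-1)K(K+1)$ for some $w$.
\end{lemma}

\begin{proof}
By \eqref{dual2} and $\mu(0)\ge Nq^{-2n}$,
$$\nu(0)-N=\frac{N^2}q+Nq^{n-1}-Nq^n\mu(0)-N\le(q^{n-1}-1)N(K+1).$$
The average is $(\nu(0)-N)/D_n$, and $N/(q^n+1)<K$. The last assertion holds because $m-1\le m(m-1)/2$ for $m\ge2$.
\end{proof}

\subsection{Complete proof of Theorem \ref{even}}
Part (i) follows from \eqref{WX} and \eqref{hyp}. We prove part (ii) by induction on $n$.

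For $n=1$ we use the pigeonhole argument behind \cite{Bu,Ph}. Identify $V_1$ with $\F_{q^2}$ and $Q$ with the norm. If $W(r)=0$ and $\zeta$ has norm $r$, then
\begin{equation}\label{inject}
(x,y)\mapsto x+\zeta y\quad\text{is injective on }E\times E,
\end{equation}
because $x-x'=\zeta(y'-y)\ne0$ would produce the ratio $r$. Hence $|E|\le q$.

Let $n\ge2$ and suppose that a deficient set has more than $q+\dots+q^n$ points. Passing to a subset, we may assume $|E|=1+q+\dots+q^n$, so that $K<q/(q-1)$. Lemma \ref{average} gives $w$ with
$$\lambda(w)<q+\frac q{2(q-1)}<q+1.$$
By \eqref{loss} and induction, $|E|\le q(q+\dots+q^{n-1})+q=|E|-1$, a contradiction. \qed

\section{Proof of Theorem \ref{odd}}

Let $d=2n+1$. Multiplying $Q$ by a nonzero constant does not affect $W(r)$, so we may assume that $\eta((-1)^n\det Q)=1$. Put
$$\delta=q^{-1/2},\quad\tau=\sum_t\eta(t)\rho(t),\quad\sigma=\sum_t\eta(t)\mu(t),\quad\alpha=\sqrt q\,\mu(0),\quad\beta=\sqrt q\,K\rho(0).$$
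Let $X_\pm$ and $Y_\pm$ be the parts of the sums $X$ and $Y$ in which $\eta(t)=\pm1$. The key point is that, for a square $r$, the identity \eqref{dual1} splits into one identity for each square class.

\begin{lemma}\label{split}
We have
\begin{equation}\label{ab}
\alpha=\delta+K\tau,\qquad\beta=\delta K+\sigma.
\end{equation}
If $r\in\F_q^+$, then for each choice of sign,
\begin{equation}\label{pm}
2q\left(K^2X_\pm-Y_\pm\right)=(K\pm\alpha)^2-(1\pm\beta)^2.
\end{equation}
\end{lemma}

We postpone the proof to Section \ref{lemmas}. The relations \eqref{ab} can also be read off from \cite{KPP}.

\subsection{Estimate of $W(r)$ for squares $r$}
Let $r\in\F_q^+$ and $K>1$. Put
$$y_\pm=\max\{0,\,K-1\pm(\alpha-\beta)\},$$
so that $y_++y_-\ge2(K-1)$. We claim that
\begin{equation}\label{ypm}
2qK^2X_+\ge y_+^2,\qquad2qK^2X_-\ge\frac{1-\delta}{1+\delta}\,y_-^2.
\end{equation}
Each inequality is trivial when the corresponding $y_\pm$ vanishes. Otherwise \eqref{pm} gives
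$$2qK^2X_\pm\ge y_\pm\bigl(y_\pm+2(1\pm\beta)\bigr).$$
The first inequality follows since $\beta\ge0$. For the second, note that $\sigma\le1-\mu(0)$. By \eqref{ab} this reads
$$\beta-1\le\delta(K-\alpha)=\delta(y_-+1-\beta).$$
Thus $\beta-1\le\delta y_-/(1+\delta)$, which proves \eqref{ypm}. By the Cauchy--Schwarz inequality,
$$4(K-1)^2\le\left(1+\frac{1+\delta}{1-\delta}\right)\left(y_+^2+\frac{1-\delta}{1+\delta}y_-^2\right)\le\frac{4qK^2X}{1-\delta},$$
and therefore
\begin{equation}\label{sq}
K^2X\ge\frac{1-\delta}q(K-1)^2.
\end{equation}

\subsection{Estimate of $W(r)$ for nonsquares $r$}
Let $\eta(r)=-1$ and suppose that $\kappa:=\delta K>1$. Put $M=1-\mu(0)$. The two square classes have $\mu$-masses $(M\pm\sigma)/2$, and multiplication by $r$ interchanges them. Hence $|\sigma|\le M$ and $Y\le(M^2-\sigma^2)/2$. By \eqref{dual1} and \eqref{ab},
$$K^2X\ge\phi(\kappa):=\kappa^2-\frac{(\kappa+\sigma)^2-1}q-(1-M)^2-\frac{M^2-\sigma^2}2.$$
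Regard $\phi$ as a quadratic polynomial in $\kappa$. Its leading coefficient is $1-1/q$, and $\phi'(1)=2-2(1+\sigma)/q>0$. Using first $q\ge3$ and then $|\sigma|\le M\le1$, we get
$$\phi(1)\ge2M-\frac32M^2+\frac{\sigma^2-4|\sigma|}6\ge\frac43M(1-M)\ge0.$$
Consequently
\begin{equation}\label{nsq}
K^2X\ge\left(1-\frac1q\right)(\kappa-1)^2.
\end{equation}

\subsection{Complete proof of Theorem \ref{odd}}
We have $K=|E|q^{-d/2}$ and $\kappa=|E|q^{-(d+1)/2}$. Inserting \eqref{sq} and \eqref{nsq} in \eqref{WX} gives the two stated bounds for $W(r)$. Under the hypothesis of (ii) both bounds apply, so every ratio occurs. \qed

\section{Proof of Theorem \ref{prime}}

In this section $q=p$. A \emph{flat} in $V_n$ is a translate of an $n$-dimensional subspace on which $Q$ has rank one. Its nonzero distances form one square class, so it is deficient.

R\'edei's factorization theorem \cite{Re} states that if $\F_p^2=A+A'$ and $|A|=|A'|=p$, then $A$ or $A'$ is a line. In view of \eqref{inject}, this proves Theorem \ref{prime} for $n=1$.

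The inductive steps rest on the following observation. Call a line $L$ \emph{rich} if its direction is isotropic and $m_L>(p+1)/2$.

\begin{lemma}\label{rich}
If a deficient set $E\subset V_n$ has a rich line with direction $w$, then it has only one nonempty layer with respect to $w$.
\end{lemma}

\begin{proof}
The set $\Delta(E)\setminus\{0\}$ is disjoint from one of its dilates, so $|\Delta(E)|\le(p+1)/2$. A point whose level differs from that of the line has distinct distances to the points of the line. Hence it is not in $E$.
\end{proof}

A \emph{lifting} of a layer $E_v$ is a function $f:E_v\to\F_p$ such that $(f(x),v,x)\in E$ for all $x\in E_v$. We shall find rich lines by showing that liftings are affine, with the help of the next lemma. Its proof is in Section \ref{lemmas}. From now on, $0$ counts as a square.

\begin{lemma}\label{poly}
\begin{enumerate}
\item[(a)] Let $p\ge5$. A polynomial of degree at most two whose values on $\F_p$ are all squares is the square of an affine function.
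\item[(b)] Let $F:\F_p\to\F_p$. If $t\mapsto F(t)+st$ takes at most $(p+1)/2$ values for every $s\in\F_p$, then $F$ is a polynomial of degree exactly two.
\item[(c)] A function $\F_p^2\to\F_p$ which is affine on all lines in three distinct directions is affine.
\end{enumerate}
\end{lemma}

\subsection{Reductions for $p\ge5$}
Let $p\ge5$ and $n\ge2$, and assume part (i) for $V_{n-1}$. It suffices to show that every deficient set of exactly $p^n$ points has a rich line. Indeed, any deficient $E$ with $|E|\ge p^n$ then has one, so $E\subset\F_p\times\{v\}\times E_v$ by Lemma \ref{rich}. As $|E_v|\le p^{n-1}$, this inclusion is an equality and $E_v$ is a flat. Thus $E$ is a flat.

Suppose, for a contradiction, that $E$ is deficient, has $p^n$ points and has no rich line. Lemma \ref{average} gives a direction with $\lambda(w)<p-1$. By \eqref{loss}, some layer has $p^{n-1}$ points and so is a flat. After scaling $Q$ we may therefore assume $\F_p^+\subset\Delta(E)$. If $\Delta(E)$ also contained a nonsquare, every ratio would occur. Hence
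\begin{equation}\label{squares}
\Delta(E)=\{0\}\cup\F_p^+.
\end{equation}

\subsection{A direction with small loss}
We show that $\lambda(w)\le p-3$ for some $w$.

\begin{lemma}\label{cone}
The average of $\sum_{L\parallel w,\ m_L\ge2}m_L$ over the isotropic directions is less than $p+1$.
\end{lemma}

\begin{proof}
Fix $z\in E$ and translate it to the origin. Let $C$ be the set of isotropic lines through $0$ which contain a second point of $E$, and choose such a point on each of them.

Take one chosen point $y_0$ and use coordinates with $y_0=(1,0,0)$. A chosen point $y=(u,v,x)$ is non-orthogonal to $y_0$ exactly when $v\ne0$, and then $-v=Q(y-y_0)\in\F_p^+$. For two such points,
$$Q\left(\frac xv-\frac{x'}{v'}\right)=Q\left(\frac yv-\frac{y'}{v'}\right)=\frac{-2B(y,y')}{vv'}=\frac{Q(y-y')}{vv'}$$
is a square. Also $x/v$ determines the line through $y$, since $u/v=-Q(x/v)$. By induction, each member of $C$ is non-orthogonal to at most $p^{n-1}$ others.

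The non-orthogonality graph on the $D_n$ isotropic directions is regular of degree $p^{2n-2}$ and has least eigenvalue $-p^{n-2}$. (It is complete for $n=2$, and is the complement of the elliptic polar graph in general; see \cite[Chapter 2]{BVM}.) Applying its adjacency matrix to the indicator function of $C$, we obtain
$$p^{n-1}|C|\ge p^{2n-2}\frac{|C|^2}{D_n}-p^{n-2}\left(|C|-\frac{|C|^2}{D_n}\right).$$
Thus $|C|/D_n\le(p+1)/(p^n+1)$. Summing over the $p^n$ points $z$ proves the lemma.
\end{proof}

For integers $m\ge2$ we have $6(m-1)\le2m+m(m-1)$. By Lemmas \ref{average} and \ref{cone}, the average of $\lambda(w)$ is less than $2p/3$. For $p\ge7$ this is less than $p-2$, as required.

Let $p=5$. We claim that $m_L\le2$ for every isotropic line $L$. Otherwise $m_L=3$. Any three elements of $\F_5$ form an arithmetic progression, so we may assume $E\cap L=\{0,\pm w\}$. Let $z\in E$ have level $v\ne0$. Its distances $Q(z)$ and $Q(z)\pm v$ to these points are the three squares $0,\pm1$ in some order. Hence $v=\pm1$, and $z$ is at distance zero from the midpoint $0$. In particular, its first coordinate is determined by the others, and so
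$$5^n=|E|\le3|E_0|+|E_1|+|E_{-1}|\le5^n.$$
It follows that these three layers are flats, and that three points of $E$ of level $0$ lie over every $x\in E_0$. Let $(f(x),0,x)$ be their midpoint, and fix points $(u_\pm,\pm1,y_\pm)\in E$. By the argument just given,
$$\pm(u_\pm-f(x))+Q(x-y_\pm)=0\qquad(x\in E_0).$$
Adding these equations shows that $Q(x-y_+)+Q(x-y_-)$ is constant on $E_0$. This is impossible because $E_0$ contains a non-isotropic line, and the claim follows. Lemma \ref{cone} now shows that the average of $\lambda(w)$ is less than $3=p-2$.

\subsection{Complete proof of Theorem \ref{prime}(i)}
Fix $w$ with $\lambda(w)\le p-3$. By \eqref{loss}, all layers are nonempty and at least three of them are flats. The three underlying subspaces have half the dimension of $V_{n-1}$. If they were pairwise orthogonal, two of them would equal the orthogonal complement of the third, and would then be totally isotropic. So there are flats $E_v,E_{v'}$, $v\ne v'$, whose underlying subspaces $U,U'$ are not orthogonal. Fix liftings $f,f'$ of these layers.

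Let $x\in E_v$, $x'\in E_{v'}$ and $h\in U\setminus(U')^\perp$, and choose $h'\in U'$ with $-2B(h,h')=1$. The distance between the lifts of $x+th$ and $x'+sh'$ has the form $F(t)+H(s)+st$, where
$$F(t)=(v-v')f(x+th)+Q(x-x'+th).$$
By \eqref{squares} and Lemma \ref{poly}(b), $F$ has degree exactly two. Thus $f(x+th)$ is a polynomial in $t$ of degree at most two. Let $c$ be its coefficient of $t^2$.

The distance from the lift of $x+th$ to a point of $E$ of level $v''$ is a polynomial in $t$ of degree at most two, in which $t^2$ has coefficient $Q(h)+(v-v'')c$. This coefficient is a square by Lemma \ref{poly}(a). Since every level $v''$ occurs, $c=0$. As $F$ has degree two, we also get $Q(h)\ne0$.

The isotropic vectors of $U$ form a subspace $R$ of codimension one. We have just shown that $R$ is contained in the proper subspace $U\cap(U')^\perp$, so the two coincide. Hence $f$ is affine on every non-isotropic line in $E_v$. By symmetry, the same holds for $f'$ on $E_{v'}$.

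Suppose $n\ge3$. Then $R\ne\{0\}$, so $E_v$ contains a plane with exactly one isotropic direction. By Lemma \ref{poly}(c), $f$ is affine on this plane. An isotropic line in the plane therefore lifts to an isotropic line contained in $E$, a contradiction.

Suppose $n=2$. The graphs of $f$ and $f'$ are disjoint non-isotropic lines $L,L'\subset E$. After a translation, $L=\F_pe$ with $Q(e)=1$. Let $\pi$ be the orthogonal projection onto $e^\perp$. For $z\in E$ we have
$$Q(z-te)=(t-B(z,e))^2+Q(\pi z),$$
so $Q(\pi z)=0$ by Lemma \ref{poly}(a). Now $V_2$ has no totally isotropic plane. If $\pi L'$ were a line, it would therefore pass through $0$, and $L'$ would meet $L$. Thus $L'=L+a$ for some nonzero isotropic $a\in e^\perp$. Using $L'$ in place of $L$, we get $Q(\pi z-a)=0$ as well. So $a$ and $\pi z$ span a totally isotropic subspace, and $\pi z\in\F_pa$. Hence $E\subset\F_pe+\F_pa$, with equality since $|E|=p^2$. The line $\F_pa$ is rich, a contradiction. \qed

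\subsection{The four dimensional space over $\F_3$}
Let $p=3$. A set is deficient exactly when $\Delta(E)\ne\F_3$. Replacing $Q$ by $-Q$ if necessary, we assume from now on that $\Delta(E)\subset\{0,1\}$. We use the model
$$V_2=\Bigl\{y\in\F_3^5:\sum_iy_i=0\Bigr\},\qquad Q(y)=-\sum_iy_i^2,$$
which is elliptic because its determinant is the nonsquare $5$. Let $g_i$ have $i$th coordinate $-1$ and all other coordinates $1$. Then $Q(g_i)=1$ and $B(y,g_i)=-y_i$. Put
$$\Sigma=\{0,\pm g_1,\dots,\pm g_5\}.$$
This set consists of $0$ and all the vectors of $V_2$ without a zero coordinate. For $i\ne j$ we have $Q(g_i-g_j)=1$ and $Q(g_i+g_j)=0$, so $\Delta(\Sigma)=\{0,1\}$.

\begin{lemma}\label{eleven}
If $E\subset V_2$, $\Delta(E)\subset\{0,1\}$ and $|E|\ge11$, then $E$ is the image of $\Sigma$ under an affine isometry.
\end{lemma}

\begin{proof}
No point $y$ can be added to $\Sigma$. Indeed, $Q(y-tg_i)=(t+y_i)^2+Q(y)-y_i^2$ omits the value $2$ only if $y_i^2=Q(y)$, and if this holds for all $i$ then $y\in\Sigma$. So it suffices to show that there is at most one example with $|E|=11$, up to affine isometry.

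Here $K=11/9$, and Lemma \ref{average} gives $w$ with $\lambda(w)\le2$. Hence all three layers are lines and $\lambda(w)=2$. By Lemma \ref{rich}, some line parallel to $w$ contains exactly two points of $E$. Translate them to $\pm w$. If $z\in E$ has level $v\ne0$, its distances $Q(z)\pm v$ to these points are $0$ and $1$, so $Q(z)=2$.

Choose coordinates $(a,b)$ on $V_1$ with $Q=a^2+b^2$ and $E_0=\{a=0\}$. For $v\ne0$, the distance between points $(u,v,a,k)$ and $(u',0,0,b)$ of $E$ is
\begin{equation}\label{three}
2+b^2+bk-vu'.
\end{equation}
Taking $b=1$, we see that $k$ omits a value on the line $E_v$. So it has a constant value $k_v$ there. The isometry
$$(u,v,a,b)\mapsto(u+cb-c^2v,\,v,\,a,\,b+cv)$$
preserves our normalizations and replaces $k_v$ by $k_v+cv$. We may thus assume $k_1=k_{-1}=k$. The points of $E$ of nonzero level are then the six points
$$\bigl(v(2-a^2-k^2),\,v,\,a,\,k\bigr),\qquad v=\pm1,\ a\in\F_3.$$
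If $k=0$, the two with $a=0$ are at distance $2$. So $k=\pm1$, and after changing the sign of the last coordinate, $k=1$. Now \eqref{three} requires $u'\ne\pm(b^2+b)$, which leaves exactly five possible points of level $0$. This determines $E$.
\end{proof}

\subsection{Complete proof of Theorem \ref{prime}(ii)}
For $n\ge2$, the space $V_n$ contains a copy of $V_2$ and a totally isotropic subspace $R$ of dimension $n-2$ orthogonal to it. The set $R+\Sigma$ has $11\cdot3^{n-2}$ points and distance set $\{0,1\}$. We prove by induction that every $E\subset V_n$ with $\Delta(E)\subset\{0,1\}$ and $|E|\ge11\cdot3^{n-2}$ is a translate of a set of this form. The case $n=2$ is Lemma \ref{eleven}.

Let $n\ge3$. As for $p\ge5$, Lemma \ref{rich} reduces matters to finding an isotropic line contained in $E$ when $|E|=11\cdot3^{n-2}$. Lemma \ref{average} gives $w$ with $\lambda(w)\le2$. By \eqref{loss} and induction, after a translation we have
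$$E_0=R+\Sigma,\qquad\dim R=n-3,\qquad|E_{\pm1}|\ge11\cdot3^{n-3}-2,$$
and $E_0$ has a lifting $f$ with $f(0)=0$. For $z=(u,v,y)\in E$ and $x\in E_0$, the distance from $z$ to the lift of $x$ is
\begin{equation}\label{dist3}
Q(z)+Q(x)+B(x,y)-vf(x)\in\{0,1\}.
\end{equation}

Suppose first that $n\ge4$. Let $x_0+\F_3h$ be a non-isotropic line in $E_0$, so that $Q(h)=1$. Write $f(x_0+th)$ as a polynomial of degree at most two, and let $c$ be its coefficient of $t^2$. If $c\ne0$, take $v=c$. On this line the expression \eqref{dist3} is then affine in $t$ and omits a value, so it is constant. It follows that $B(h,y)$ is the same for all $y\in E_v$. Thus $E_v$ lies in a translate of $h^\perp\subset V_{n-1}$, a non-degenerate space of dimension $2n-3$. Theorem \ref{odd}(ii) gives $|E_v|\le3^{n-1}<11\cdot3^{n-3}-2$, a contradiction. So $f$ is affine on all non-isotropic lines in $E_0$. By Lemma \ref{poly}(c), it is affine on the plane spanned by $g_1$ and a nonzero $h_0\in R$. The lift of $\F_3h_0$ is the required line.

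Now let $n=3$, so that $E_0=\Sigma$ and $|E_{\pm1}|\ge9$. Write $f(tg_i)=c_it^2+a_it$ and $a=(a_1,\dots,a_5)$. Fix $v=\pm1$. At $x=tg_i$, the condition \eqref{dist3} becomes
$$Q(z)+\gamma_it^2-\xi_it\in\{0,1\},\qquad\text{where }\gamma_i=1-vc_i,\quad\xi=y+va\in\F_3^5.$$
Hence $Q(z)\in\{0,1\}$, and $\xi_i\ne0$ if and only if $Q(z)+\gamma_i=2$. So the support of $\xi$ is $\{i:\gamma_i=1\}$ or $\{i:\gamma_i=2\}$, while $\sum_i\xi_i=v\sum_ia_i$ does not depend on $y$.

The number of vectors with a given sum and a given support of size $0,1,2,3,4$ is at most $1,1,2,3,6$, respectively. If some $c_i\ne0$, then for $v=c_i$ the two possible supports have total size at most $4$. This gives $|E_v|\le7$, which is false. Therefore all $c_i$ vanish, and
\begin{equation}\label{cases}
\text{either}\quad\xi=0,\ Q(z)=0,\qquad\text{or}\quad\xi\in\{\pm1\}^5,\ Q(z)=1.
\end{equation}

Suppose that $\sum_ia_i\ne0$, and choose $v$ so that $\sum_i\xi_i=1$. Then $\xi\in\{\pm1\}^5$ has exactly two or five entries equal to $-1$. Two vectors $\xi$ whose negative entries occupy disjoint pairs of positions give $Q(y-y')=-4=2$. A family of pairwise intersecting pairs in a five element set has at most four members. So $|E_v|\le5$, which is again false.

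Thus $a\in V_2$, and $f(x)=-B(x,a)$ on $\Sigma$. By \eqref{cases}, each $z=(u,v,y)\in E$ with $v\ne0$ satisfies $\xi\in\Sigma$ and $uv+Q(\xi-va)=Q(\xi)$. Solving for $u$, we obtain
$$z=(f(\xi),0,\xi)+v\,(-Q(a),1,-a).$$
So these points lie on eleven parallel isotropic lines, each of which meets $E$ at level $0$. At least nine of the lines meet $E$ at level $1$, and at least nine do so at level $-1$. One of them is therefore contained in $E$. \qed

\section{Proof of Lemmas \ref{duality}, \ref{split} and \ref{poly}}\label{lemmas}

Let $G=\sum_t\chi(t^2)$ be the Gauss sum. We use the standard facts $G^2=\eta(-1)q$ and $\sum_t\chi(at^2)=\eta(a)G$ for $a\ne0$ \cite[Chapter 5]{LN}. Write
$$\widehat\rho(s)=\sum_t\rho(t)\chi(st),\qquad\rho_*(t)=\rho(t)-\frac1q=\frac1q\sum_{s\ne0}\widehat\rho(s)\chi(-st),$$
and define $\widehat\mu$ and $\mu_*$ likewise. For $s\ne0$, completing the square and diagonalizing $Q$ gives
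$$\sum_m\chi\left(-\frac{Q(m)}s+2B(m,z)\right)=\eta(-s)^d\eta(\det Q)G^d\chi(sQ(z)).$$
Put $z=x-y$ and sum over $x,y\in E$. With the normalization of Section 3 for odd $d$, the result is
\begin{equation}\label{basic}
\widehat\mu(-1/s)=\begin{cases}\varepsilon K\widehat\rho(s)&\text{if $d$ is even},\\ \eta(-s)G\delta K\widehat\rho(s)&\text{if $d$ is odd}.\end{cases}
\end{equation}

\begin{proof}[Proof of Lemma \ref{duality}]
Summing \eqref{basic} over $s\ne0$ gives \eqref{dual2}. By the Plancherel theorem, \eqref{basic} and $|G\delta|=1$,
\begin{align*}
\sum_t\mu_*(t)\mu_*(rt)&=\frac1q\sum_{s\ne0}\widehat\mu(-1/s)\,\overline{\widehat\mu(-1/(rs))}\\
&=\frac{\eta(r)^dK^2}q\sum_{s\ne0}\widehat\rho(s)\,\overline{\widehat\rho(rs)}=\eta(r)^dK^2\sum_t\rho_*(t)\rho_*(rt).
\end{align*}
Since $\rho$ and $\mu$ have total mass one, this is \eqref{dual1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{split}]
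For $c,s\ne0$ we have $\sum_a\chi(-sca^2+2cab)=\eta(-sc)G\chi(cb^2/s)$. Together with \eqref{basic}, this gives
\begin{equation}\label{cosine}
\eta(c)\delta K\sum_a\rho_*(ca^2)\chi(2cab)=\frac1q\sum_{s\ne0}\widehat\mu(-1/s)\chi(cb^2/s)=\mu_*(cb^2)
\end{equation}
for all $b\in\F_q$. Note that $\sum_a\rho_*(a^2)=\tau$ and $\sum_b\mu_*(b^2)=\sigma$. Take $c=1$ in \eqref{cosine}. Setting $b=0$ gives $\mu_*(0)=\delta K\tau$, and summing over $b$ gives $\sigma=\sqrt q\,K\rho_*(0)$. These are the relations \eqref{ab}.

Let $r=k^2$. Multiplying the instances $b$ and $kb$ of \eqref{cosine} and summing over $b$, we find
$$\sum_b\mu_*(cb^2)\mu_*(crb^2)=K^2\sum_a\rho_*(ca^2)\rho_*(cra^2).$$
Choose $c$ with $\eta(c)=\pm1$. Then $ca^2$ takes each value $t$ exactly $1\pm\eta(t)$ times. Expanding both sides and multiplying by $q$, we obtain
$$2qY_\pm+\alpha^2-(1\pm2\sigma)=2qK^2X_\pm+\beta^2-K^2(1\pm2\tau).$$
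By \eqref{ab}, $K^2\tau-\sigma=K\alpha-\beta$, and \eqref{pm} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{poly}]
(a) Let $P$ be the polynomial. The constant case is clear, and $P$ cannot have degree one. If $P$ has degree two, then $\sum_t\eta(P(t))\ge p-2>1$. This sum equals $\pm1$ when the discriminant is nonzero \cite[Theorem 5.48]{LN}. So $P=c(t-t_0)^2$, and $c$ is a square.

(b) We use a count familiar from the planar Kakeya problem; see \cite{BM}. Each unordered pair $t\ne t'$ satisfies $F(t)+st=F(t')+st'$ for exactly one $s$. For a given $s$, let $k_1,k_2,\dots$ be the sizes of the nonempty fibers of $F(t)+st$. The number of pairs belonging to $s$ is
$$\sum_i\binom{k_i}2\ge\sum_i(k_i-1)\ge\frac{p-1}2,$$
and the first inequality is strict if some $k_i\ge3$. There are only $p(p-1)/2$ pairs in all, so no three points of the graph of $F$ are collinear. Adjoining the point at infinity of the vertical lines gives $p+1$ points of the projective plane, no three collinear. By Segre's theorem \cite{Se}, such a set is a non-degenerate conic when $p$ is odd. This conic meets the line at infinity only at the adjoined point, so its affine part is the graph of a polynomial of degree two.

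(c) Take two of the directions as coordinate axes. The function is then affine in each variable, so it has the form $c_0+c_1x+c_2y+c_3xy$. Restricting to a line in the third direction gives $c_3=0$.
\end{proof}

\end{document}
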